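\documentclass[preprint,showpacs]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\PR}{{\cal P}_{\cal R}}
\newcommand{\Pg}{{\cal P}_{g}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\feq}{f_{NL}^{\rm eq}}
\newcommand{\Li}{{\rm Li}_2}

\begin{document}

\title{Reconstructing the potential and the brane tension in braneworld inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reconstruction of Randall-Sundrum inflation from its attractors is extended to any ratio of the potential $V$ to the brane tension $\tau$, and to the tension itself. We first reconstruct $V(\phi)$ from $n_s(N)$ or $r(N)$ without the high energy approximation. At lowest order every tension gives the same spectra, and the bounds on $\tau$ previously obtained by this method do not hold. We then calculate the scalar bispectrum at first order in slow roll, including the bulk gravitational field, for all triangles and all energies. In the high energy limit it is found in closed form. Its equilateral amplitude is $\feq=\frac{5}{12}(1-n_s)+\frac{5}{576}\,r\,\Phi$, and we prove that $\Phi$ is a strictly decreasing function of $V/\tau$, going from $5$ in General Relativity to $1.995$ at high energy. The scalar amplitude together with $n_s$, $r$ and $\feq$ therefore determines both $V(\phi)$ and $\tau$ uniquely. This removes the degeneracy found by Liddle and Taylor, although the effect lies far below present observational sensitivity.
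\end{abstract}

\pacs{98.80.Cq}
\maketitle

\section{Introduction}

An early stage of inflation \cite{inflation} accounts for the homogeneity and flatness of the universe, and it produces the perturbations observed in the cosmic microwave background \cite{Planck}. Since these perturbations originate at very high energy, they may carry information about the theory of gravity as well as about the inflaton.

A well studied alternative to General Relativity (GR) is the Randall-Sundrum type II model \cite{RS}, where matter lives on a brane of tension $\tau$ in five-dimensional anti-de Sitter space. Its Friedmann equation has a term quadratic in the energy density \cite{BDEL,SMS}. The scalar and tensor spectra of slow roll inflation on this brane were obtained in Refs.~\cite{MWBH,LMW}.

The inflaton potential can be reconstructed by prescribing an observable as a function of the number of $e$-folds $N$. Such a function is called an attractor, the usual examples being $n_s=1-2/N$ for the scalar index and $r\propto N^{-2}$ for the tensor to scalar ratio \cite{Chiba}. Herrera \cite{Herrera} developed this method on the brane, see also Ref.~\cite{BDG}. He obtained $V(\phi)$ from $n_s(N)$ or $r(N)$ in the limit $V\gg\tau$, and inferred upper bounds on $\tau$ of order $10^{-13}m_p^4$ to $10^{-12}m_p^4$.

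There is, however, a known obstruction to determining $\tau$ in this way. Huey and Lidsey \cite{HL} found that the lowest order consistency relation on the brane is that of GR. Liddle and Taylor \cite{LT} deduced that the same spectra can be produced with any tension, each tension requiring a different potential. Corrections to the spectra at the next order were considered in Refs.~\cite{ST,Calcagni1,KMRWH,KMW}. In particular, Koyama et al.\ \cite{KMRWH} quantized the linear inflaton perturbation coupled to the bulk and obtained the correction to the scalar amplitude numerically.

Less is known about the three-point function. Calcagni \cite{Calcagni2} calculated it on large scales, neglecting the bulk Weyl tensor, and recovered the four-dimensional relation between $f_{NL}$ and $n_s$ in the squeezed limit. The exchange of a single massive particle is well understood \cite{QSFI,AHM,LBP,ABLP}, and it has been applied to discrete Kaluza-Klein gravitons \cite{KS} and extended to continuous spectra \cite{continuum}. Closest to our work, Aoki \cite{Aoki} recently studied the contribution of the Randall-Sundrum graviton continuum to the inflaton four-point function. To our knowledge, the slow roll bispectrum of this model including the bulk field has not been obtained.

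In this paper we calculate that bispectrum and use its amplitude $f_{NL}(N)$ as a third attractor. Our main results are the bispectrum (\ref{main}), its high energy form (\ref{closed}), and the proof that Eqs.~(\ref{invert}) and (\ref{tension}) give a unique tension. They are derived at tree level and at first order in slow roll, in the Bunch-Davies state, with no restriction on $V/\tau$.

Section \ref{basic} collects the background equations and the spectra. In Sec.~\ref{rec} we reconstruct the potential for a given tension. Section \ref{bulk} derives the interaction between the inflaton and the bulk, and Sec.~\ref{bisp} the bispectrum. In Sec.~\ref{joint} we reconstruct the tension and give an example. Our conclusions are in Sec.~\ref{concl}. We set $c=\hbar=1$.

\section{Braneworld inflation: basic equations}\label{basic}

We consider a $Z_2$-symmetric bulk with anti-de Sitter radius $\ell$ and gravitational coupling $\kappa_5^2$. The tension is tuned so that the empty brane is flat, and then
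\begin{equation}
\kappa\equiv\frac{8\pi}{m_p^2}=\frac{\kappa_5^2}{\ell},\qquad \ell^2=\frac{6}{\kappa\tau}.
\end{equation}
A canonical scalar field $\phi$ is confined to the brane, and there is no dark radiation. In slow roll the background obeys \cite{MWBH}
\begin{equation}
3H^2=\kappa V\Big(1+\frac{V}{2\tau}\Big),\qquad 3H\dot\phi=-V'.
\end{equation}
We take $V'>0$, and $N$ decreases with time, so that $V_{,N}=3\dot\phi^2$. It is convenient to measure the energy by a variable $u>0$ defined through
\begin{equation}
1+\frac{V}{\tau}=\cosh u,\qquad H\ell=\sinh u .
\label{u}
\end{equation}
GR corresponds to $u\to0$ and the high energy limit to $u\to\infty$. The first slow roll parameter is
\begin{equation}
\epsilon=-\frac{\dot H}{H^2}=\frac{\kappa_c\dot\phi^2}{2H^2},\qquad \kappa_c\equiv\kappa\cosh u .
\label{eps}
\end{equation}

The scalar and tensor spectra are \cite{MWBH,LMW}
\begin{equation}
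\PR=\frac{H^4}{4\pi^2\dot\phi^2},\qquad
\Pg=8\kappa\Big(\frac{H}{2\pi}\Big)^2F^2,\qquad
F^{-2}=\cosh u-\sinh^2u\,\ln\coth\frac u2 ,
\label{spectra}
\end{equation}
and $n_s-1=-6\epsilon+2V''/(3H^2)$. Their ratio is
\begin{equation}
r=\frac{8}{\kappa}\Big(\frac{V'}{V}\Big)^2\Big(1+\frac{V}{2\tau}\Big)^{-2}F^2=\frac{16\,\epsilon}{\chi(u)},
\label{r}
\end{equation}
where
\begin{equation}
\chi(u)\equiv\frac{\cosh u}{F^2}=\sum_{n=0}^\infty\frac{2\,(\cosh u)^{-2n}}{(2n+1)(2n+3)} .
\label{chi}
\end{equation}
The series follows from $\ln\coth(u/2)={\rm artanh}(1/\cosh u)$. It shows that $\chi$ decreases strictly from $1$ to $2/3$.

In Ref.~\cite{Herrera} the ratio (\ref{r}) appears with the power $-3$ in place of $-2$. At high energy this gives $r=48\tau V_{,N}/V^2$, whereas Eq.~(\ref{spectra}) gives $r=24V_{,N}/V$. The bounds on $\tau$ found there come from the extra factor $2\tau/V$.

\section{Reconstruction on the brane at any energy}\label{rec}

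In this section the tension is regarded as given. We define
\begin{equation}
\Theta(u)=\frac{\cosh u}{\sinh^2u}-\ln\coth\frac u2=2\int_u^\infty\frac{du'}{\sinh^3u'} ,
\end{equation}
which decreases strictly from $\infty$ to $0$. Using $V_{,N}=\tau\sinh u\;u_{,N}$, the spectra become
\begin{equation}
\Pg=\frac{\kappa^2\tau}{3\pi^2\,\Theta(u)},\qquad
\PR=\frac{\kappa^2\tau}{48\pi^2}\,\frac{\sinh^3u}{u_{,N}} .
\end{equation}
Differentiating the first expression we obtain
\begin{equation}
\Big(\frac1{\Pg}\Big)_{,N}=-\frac{1}{8\PR},
\label{cons}
\end{equation}
which is the consistency relation of Ref.~\cite{HL}.

Given the attractor $n_s(N)$, we find $\PR(N)$ from $(\ln\PR)_{,N}=1-n_s$, and then $\Pg(N)$ from Eq.~(\ref{cons}). Given $r(N)$, we use $(\ln\Pg)_{,N}=r/8$ and $\PR=\Pg/r$. In both cases the integration constants are fixed by $\PR$ and $r$ at one scale, and $\tau$ does not enter. Wherever $\Pg>0$, the potential follows in parametric form from
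\begin{equation}
\Theta\big(u(N)\big)=\frac{\kappa^2\tau}{3\pi^2\,\Pg(N)},\qquad
V=\tau(\cosh u-1),\qquad
\frac{d\phi}{dN}=\frac{\sinh u}{2\pi\ell\sqrt{\PR(N)}} .
\label{recon}
\end{equation}
The first equation has exactly one solution for each $\tau>0$. Thus Eq.~(\ref{recon}) extends the method of Ref.~\cite{Herrera} to all energies, and it exhibits the degeneracy of Ref.~\cite{LT} along the whole trajectory.

\subsection{An example of $n_s=n_s(N)$}

For $n_s=1-2/N$ we have $\PR={\cal P}_0N^2$, and Eq.~(\ref{cons}) gives
\begin{equation}
r=\frac{8}{N(1+\beta N)},\qquad
\Theta(u)=\Theta_0\Big(\frac1N+\beta\Big),\qquad
\Theta_0=\frac{\kappa^2\tau}{24\pi^2{\cal P}_0},
\label{ex1}
\end{equation}
where ${\cal P}_0$ and $\beta$ are constants. Eliminating $N$, we find
\begin{equation}
\sqrt\kappa\,(\phi-\phi_0)=2\sqrt{\Theta_0}\int^{u}\frac{du'}{\sinh^2u'\,[\Theta(u')-\beta\Theta_0]},
\qquad u={\rm arccosh}\Big(1+\frac V\tau\Big).
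\label{ex2}
\end{equation}
For $\beta>0$ and low energy this is $V\propto\tanh^2[\sqrt{\beta\kappa}\,(\phi-\phi_0)/2]$, as in GR \cite{Chiba}. At high energy it becomes $d\phi\propto dV/(1-V^3/V_0^3)$, with $V_0$ the height of the plateau, which is the relation found in Ref.~\cite{Herrera}. For $\beta=0$ it interpolates between a quadratic and a linear potential. In that case $r=8/N$ for every tension, so the limit $r<0.036$ \cite{BK} cannot be met by lowering $\tau$.

\section{Coupling of the inflaton to the bulk}\label{bulk}

To select one member of the family (\ref{recon}) we turn to the bispectrum. We expand about the de Sitter brane with the energy density $V_*$ at horizon crossing, and in this section and the next we use units $H=1$. Let $t_{\mu\nu}$ be the stress tensor of $\phi$ with potential $V-V_*$, and let $\varphi$ be the perturbation of $\phi$.

Each additional order in the gravitational response to $t_{\mu\nu}$ multiplies the tree level $f_{NL}$ by $\kappa_c\dot\phi^2=2\epsilon$ or by $\kappa_5^2\dot\phi^2=2\epsilon\tanh u$. At first order in slow roll we therefore need only the linear response of the metric, to a source that is kept up to second order in $\varphi$. We show below that this response is that of four-dimensional gravity plus the exchange of one bulk scalar.

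\subsection{Linear response}

The background metric is
\begin{equation}
ds^2=dy^2+b^2\gamma_{\mu\nu}dx^\mu dx^\nu,\qquad
\gamma_{\mu\nu}dx^\mu dx^\nu=a^2(-d\eta^2+d{\bf x}^2),\qquad a=-\frac1\eta ,
\end{equation}
with $b=\sinh u/\sinh z$ and $dy=b\,dz$. The brane is at $y=0$, or $z=u$. We note that $\partial_yb=-\coth z$, that $\partial_y(\partial_yb/b)=-1/b^2$, and that $\kappa_c=\kappa_5^2\coth u$.

We use the standard gauge in which $\gamma_{\mu\nu}\to\gamma_{\mu\nu}+h_{\mu\nu}$ with $h_{\mu\nu}$ transverse and traceless, while the brane is displaced to $y=\xi(x)$ \cite{GT}. The bulk equation and the junction condition are
\begin{align}
&b^2\partial_y^2h_{\mu\nu}+4b\,\partial_yb\,\partial_yh_{\mu\nu}+(\Box-2)h_{\mu\nu}=0,\label{bulkeq}\\
&\tfrac12\partial_yh_{\mu\nu}+D_{\mu\nu}\xi=-\tfrac12\kappa_5^2t_{\mu\nu}\quad\mbox{at }y=0,\label{junction}
\end{align}
where $D_{\mu\nu}=\gamma_{\mu\nu}(\Box+3)-\nabla_\mu\nabla_\nu$. The perturbation of the induced metric is $\bar h_{\mu\nu}=h_{\mu\nu}-2\xi\coth u\,\gamma_{\mu\nu}$.

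Let $\cG_{\mu\nu}$ be the linearization of $G_{\mu\nu}+3g_{\mu\nu}$. On transverse traceless tensors it acts as $-\frac12(\Box-2)$, and $\cG_{\mu\nu}[f\gamma]=D_{\mu\nu}f$. Equations (\ref{bulkeq}) and (\ref{junction}) then give the linearized equation of Ref.~\cite{SMS},
\begin{equation}
\cG_{\mu\nu}[\bar h]=\kappa_ct_{\mu\nu}-W_{\mu\nu}\big|_{y=0},\qquad
W_{\mu\nu}\equiv-\tfrac12b^2\partial_y(b^2\partial_yh_{\mu\nu}).
\label{sms}
\end{equation}
The Weyl term $W_{\mu\nu}$ is transverse and traceless. Differentiating Eq.~(\ref{bulkeq}) once and twice with respect to $y$, we find
\begin{equation}
\partial_yW_{\mu\nu}=\tfrac12(\Box-4)(b^2\partial_yh_{\mu\nu}),\qquad
b^2\partial_y^2W_{\mu\nu}+(\Box-4)W_{\mu\nu}=0 .
\label{Weq}
\end{equation}

The part of $t_{\mu\nu}$ linear in $\varphi$ has helicity zero, so only this sector contributes to the bispectrum. For a Fourier mode with momentum $k$ along $x^3$, a symmetric tensor of helicity zero has components $X_{00}$, $X_{03}$, $X_{33}$ and $X_{11}=X_{22}$, where the index $0$ refers to $\eta$. For a metric perturbation with $\delta g_{00}=-2a^2A$, $\delta g_{0i}=a^2\partial_iB$ and $\delta g_{ij}=2a^2(\partial_i\partial_jE-\psi\delta_{ij})$, the usual constraint equations read
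\begin{equation}
\cG_{03}=2ik(\partial_\eta\psi+aA),\qquad
\cG_{00}=-6a(\partial_\eta\psi+aA)-2k^2\big[\psi+a(\partial_\eta E-B)\big].
\label{constraints}
\end{equation}

We now introduce the combination
\begin{equation}
\cJ[X]=X_{00}+X_{11}-\frac{a}{ik}\,\partial_\eta\Big(\frac{X_{03}}{a}\Big).
\end{equation}
It vanishes on $f\gamma_{\mu\nu}$ and on $\nabla_\mu\nabla_\nu f$ for every $f$, and so it removes the displacement $\xi$ from Eq.~(\ref{junction}). A conserved tensor satisfies $\partial_\eta(a^2X_{03})=ika^2X_{33}$, which gives
\begin{equation}
\cJ[t]=t_{00}+t_{11}-t_{33}+\frac{3a}{ik}\,t_{03}.
\label{Jt}
\end{equation}
A transverse traceless tensor $Y$ also satisfies $\partial_\eta(a^2Y_{00})=ika^2Y_{03}$ and $2Y_{11}=Y_{00}-Y_{33}$, so it is determined by $Y_{00}$. Substituting into Eqs.~(\ref{Jt}) and (\ref{constraints}) we obtain, respectively,
\begin{equation}
\cJ[Y]=-\frac{3a^2}{2k^2}(\Box-2)Y_{00},\qquad [(\Box-2)Y]_{00}=\Box Y_{00},
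\label{TT}
\end{equation}
where on the right hand sides $\Box$ is the scalar wave operator.

Define $w=3W_{00}/k^2$. Equation (\ref{junction}) implies $\cJ[\partial_yh]=-\kappa_5^2\cJ[t]$ on the brane, and Eqs.~(\ref{Weq}) and (\ref{TT}) become
\begin{equation}
b^2\partial_y^2w+(\Box-2)w=0,\qquad \partial_yw\big|_{y=0}=\frac{\kappa_5^2}{a^2}\,\cJ[t].
\label{weq}
\end{equation}
Up to normalization, $w$ is the master variable of Refs.~\cite{master}.

It remains to find the metric $h^w$ produced by the Weyl term, that is, to solve $\cG[h^w]=-W$. A solution is
\begin{equation}
A=2\psi=\frac w3,\qquad B=\frac{aw}{k^2},\qquad E=-\frac{w}{2k^2}.
\label{hw}
\end{equation}
Indeed, Eq.~(\ref{constraints}) gives $\cG_{00}=-k^2w/3=-W_{00}$ and $\cG_{03}=ik\,\partial_\eta(a^2w)/(3a^2)=-W_{03}$. These two components determine a conserved tensor of helicity zero.

Hence $\bar h$ is the sum of $h^w$ and a solution of the four-dimensional Einstein equations with coupling $\kappa_c$. Inserting Eq.~(\ref{hw}) in the matter coupling $\frac12\int\sqrt{-\gamma}\,h^w_{\mu\nu}t^{\mu\nu}$ reproduces the combination (\ref{Jt}), and we arrive at
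\begin{equation}
S_w=-\frac{1}{6\kappa_5^2}\int_0^\infty\! dy\int d^4x\,a^4\Big[(\partial_yw)^2+\frac{(\nabla w)^2+2w^2}{b^2}\Big]
-\frac13\int d^4x\,a^2\,w\,\cJ[t] .
\label{Sw}
\end{equation}
The normalization of the bulk term is fixed by requiring that the variation of $S_w$ give Eq.~(\ref{weq}). At linear order in $\varphi$, this action agrees with that of Ref.~\cite{KMRWH} up to a boundary term of higher order in $\epsilon$. Here we also need the quadratic part of $\cJ[t]$.

\subsection{Spectrum of the bulk field}

A mode of $w$ with four-dimensional mass $m^2=\mu^2+9/4$ has a profile $w_\mu(z)$ satisfying
\begin{equation}
\partial_z^2w_\mu+\coth z\,\partial_zw_\mu+\lambda w_\mu=0,\qquad \partial_zw_\mu(u)=0,\qquad \lambda\equiv\mu^2+\tfrac14 .
\label{profile}
\end{equation}
We normalize it to $\delta(\mu-\mu')$ with the measure $dz\,\sinh z/\sinh u$. The function $f=[\sinh z/(\lambda\sinh u)]^{1/2}\partial_zw_\mu$ is then normalized with the measure $dz$, and it obeys
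\begin{equation}
-\partial_z^2f+Uf=\mu^2f,\qquad U=\frac{3}{4\sinh^2z},\qquad f(u)=0 .
\label{schr}
\end{equation}
Since $U>0$, there are no bound states and $\mu$ is real.

Let $M_\mu(z)$ be the squared modulus of the solution of the differential equation in (\ref{schr}) that tends to $e^{i\mu z}$ at infinity. Its Wronskian with $f$ gives $[\partial_zf(u)]^2=2\mu^2/[\pi M_\mu(u)]$, while Eq.~(\ref{profile}) gives $\partial_zf(u)=-\sqrt\lambda\,w_\mu(u)$. The propagator of $w$ on the brane is therefore
\begin{equation}
\langle ww\rangle=3\kappa_c\int_0^\infty d\mu\,\rho_u(\mu)\,D^\mu,\qquad
\rho_u(\mu)=\frac{2\mu^2}{\pi\lambda}\,\frac{\tanh u}{M_\mu(u)},
\label{rho}
\end{equation}
where $D^\mu$ is the propagator of a canonical scalar of mass $m$.

The weight $\rho_u$ grows with the energy at every mass. To see this, we use $M'''=4(U-\mu^2)M'+2U'M$, with primes denoting $\partial_z$, and $U=3\sum_{j\geq1}j\,e^{-2jz}$. The expansion $M_\mu=\sum_{n\geq0} m_ne^{-2nz}$ converges for $z>0$, and its coefficients obey
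\begin{equation}
m_0=1,\qquad m_n=\frac{3}{2n(n^2+\mu^2)}\sum_{j=1}^nj(2n-j)\,m_{n-j}>0 .
\end{equation}
Thus $M_\mu$ decreases to $1$, and for each $\mu>0$
\begin{equation}
\rho_u(\mu)\ \mbox{increases strictly with $u$, from $0$ to }\ \frac{2\mu^2}{\pi\lambda}.
\label{mono}
\end{equation}

We shall also use the Green function of Eq.~(\ref{profile}) on the brane. It is built from the decaying solution, the Legendre function $Q_{\nu-1/2}(\cosh z)$, so that for ${\rm Re}\,\nu>0$
\begin{equation}
g_u(\nu)\equiv\int_0^\infty\frac{\rho_u(\mu)\,d\mu}{\mu^2+\nu^2}
=-\frac{Q_{\nu-1/2}(\cosh u)}{\cosh u\;Q'_{\nu-1/2}(\cosh u)},\qquad
g_\infty(\nu)=\frac1{\nu+1/2}.
\label{green}
\end{equation}

\section{The attractor $f_{NL}(N)$}\label{bisp}

With ${\cal R}=-H\varphi/\dot\phi$ at linear order, we write
\begin{equation}
\langle{\cal R}_{{\bf k}_1}{\cal R}_{{\bf k}_2}{\cal R}_{{\bf k}_3}\rangle=(2\pi)^3\delta\Big(\sum_i{\bf k}_i\Big)\frac{(2\pi^2\PR)^2}{(k_1k_2k_3)^3}\,{\cal A},\qquad
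f_{NL}=\frac{5\,{\cal A}}{6\sum_ik_i^3}.
\end{equation}
At first order the two parts of the gravitational response contribute additively, ${\cal A}={\cal A}_4+{\cal A}_w$. All the potentials in Eq.~(\ref{hw}) decay outside the horizon. They do not affect the nonlinear relation between ${\cal R}$ and $\varphi$, nor the conservation of ${\cal R}$.

The first part is the bispectrum of a four-dimensional model with coupling $\kappa_c$ and potential $3H^2/\kappa_c+V-V_*$. By Eq.~(\ref{eps}), this model has the same $H$, $\dot\phi$, $\epsilon$ and $n_s$ as the brane. Maldacena's result \cite{Maldacena} then gives
\begin{equation}
{\cal A}_4=\frac{1-n_s}{2}\sum_ik_i^3+\frac\epsilon2\,{\cal S}_0,\qquad
{\cal S}_0=-3\sum_ik_i^3+\sum_{i\neq j}k_ik_j^2+\frac{8\sum_{i<j}k_i^2k_j^2}{k_1+k_2+k_3}.
\label{A4}
\end{equation}

For ${\cal A}_w$ we need the vertices of Eq.~(\ref{Sw}). Using $V'=-3\dot\phi$, the linear part of Eq.~(\ref{Jt}) is $\cJ^{(1)}=a\dot\phi\,\partial_\eta\varphi$, which is the mixing of quasi-single field inflation \cite{QSFI}.

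For the quadratic part, take two modes $K_j=(1-ik_j\eta)e^{ik_j\eta}$ with total momentum $k=k_3$, and define
\begin{equation}
s=\frac{k_1+k_2}{k_3},\qquad\alpha=\frac{k_1-k_2}{k_3}.
\end{equation}
Their momenta have longitudinal components $p_{1,2}=k(1\pm s\alpha)/2$ and opposite transverse components, with $k_\perp^2=k^2(s^2-1)(1-\alpha^2)/4$. The projection on helicity zero replaces $t_{11}$ by $(t_{11}+t_{22})/2$. The term bilinear in the two modes is
\begin{equation}
\cJ^{(2)}=\partial_\eta K_1\partial_\eta K_2+(p_1p_2+2k_\perp^2)K_1K_2+\frac{3a}{k}\big(p_2K_2\partial_\eta K_1+p_1K_1\partial_\eta K_2\big).
\end{equation}
This is a quadratic polynomial in $\eta$ times $e^{isk\eta}$. Replacing $ik\eta$ by $\partial_s$, we find $\cJ^{(2)}=\frac14k^2\,\cD\,e^{isk\eta}$, with
\begin{equation}
\cD=(3\alpha^2-1)\Big[s^2+\frac s2(s^2+\alpha^2-2)\,\partial_s-\frac14(s^2-\alpha^2)(s^2-1)\,\partial_s^2\Big]-(1+\alpha^2).
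\label{Dop}
\end{equation}

We now apply the in-in rules \cite{CWX}, with external lines $K_j/(2k_j^3)$ and their conjugates. The vacuum is selected as usual by tilting the time contours. This damps the early times at which the expansion in the mixing ceases to be uniform \cite{KMRWH}. For one mass the time integrals are
\begin{equation}
I_\mu(s)=k\sum_{\sigma,\sigma'=\pm}(-\sigma\sigma')\int_{-\infty}^0\frac{d\eta\,d\eta'}{\eta^2\eta'^2}\,
e^{i\sigma sk\eta+i\sigma'k\eta'}D^\mu_{\sigma\sigma'}(k;\eta,\eta'),
\label{Idef}
\end{equation}
and their sum over the continuum is
\begin{equation}
\cI_u(s)=\int_0^\infty d\mu\,\rho_u(\mu)\,I_\mu(s).
\label{Isum}
\end{equation}

The linear vertex contributes a factor $\dot\phi/(6k)$, the quadratic vertex $-k^2\cD/(48k_1^3k_2^3)$, and the propagator $3\kappa_c\cI_u/k$. The contribution of this channel to $\langle\varphi^3\rangle$ is thus $-\kappa_c\dot\phi\,\cD\cI_u/(96k_1^3k_2^3)$. Multiplying by $-\dot\phi^{-3}$ and using $2\pi^2\PR=1/(2\dot\phi^2)$, we obtain
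\begin{equation}
{\cal A}_w=\frac{\epsilon}{12}\sum_ik_i^3\,\cD_i\,\cI_u(s_i),
\end{equation}
where the sum runs over the three choices of the exchanged momentum. Finally, with Eqs.~(\ref{r}) and (\ref{A4}), the bispectrum on the brane is
\begin{equation}
{\cal A}=\frac{1-n_s}{2}\sum_ik_i^3+\frac{r\,\chi(u)}{32}\Big[{\cal S}_0+\frac16\sum_ik_i^3\,\cD_i\,\cI_u(s_i)\Big].
\label{main}
\end{equation}
At fixed $n_s$ and $r$ it depends on the tension through $u$.

\subsection{The exchange integral}

We evaluate Eq.~(\ref{Idef}) by the differential equation method of Refs.~\cite{AHM,ABLP}. Let $\Delta=\partial_s(s^2-1)\partial_s$. We have $(m^2-\Box)(\eta^2e^{\pm isk\eta})=\eta^2(\Delta+\lambda)e^{\pm isk\eta}$. Integrating by parts and using the equation of the propagator, we get
\begin{equation}
(\Delta+\lambda)I_\mu=\frac{2}{1+s}.
\label{ode}
\end{equation}
The tilted integrals converge at $s=1$, so $I_\mu$ is regular there.

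For large $s$ the integral is dominated by $|k\eta|\sim1/s$. Up to an error $O(1/s)$ we may take $\eta$ later than $\eta'$, and then the integral factorizes. With the mode function $v=\pi^{-1/2}(-\eta)^{3/2}K_{i\mu}(ik\eta)$, the factorized expression is
\begin{align}
I^h_\mu&=4k\,{\rm Im}\Big[\int\frac{d\eta}{\eta^2}\sin(sk\eta)\,v(\eta)\int\frac{d\eta'}{\eta'^2}\,e^{ik\eta'}v^*(\eta')\Big]\nonumber\\
&=\frac{\pi^2}{\cosh^2\pi\mu}\big[P_{i\mu-1/2}(s)-{\rm Re}\,P_{i\mu-1/2}(-s+i0)\big].
\end{align}
Here we have used $\int_0^\infty t^{-1/2}e^{-st}K_{i\mu}(t)\,dt=\pi^{3/2}P_{i\mu-1/2}(s)/(\sqrt2\cosh\pi\mu)$. The function $I^h_\mu$ solves the homogeneous equation, and at large $s$
\begin{equation}
I^h_\mu\simeq\pi^2\sum_{\nu=\pm i\mu}\frac{X_\nu}{1+\sin\pi\nu},\qquad
X_\nu=\frac{\Gamma(\nu)\,(2s)^{\nu-1/2}}{\sqrt\pi\,\Gamma(\nu+1/2)} .
\label{asym}
\end{equation}

These conditions determine $I_\mu$, and they are satisfied by
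\begin{equation}
I_\mu(s)=2\pi^2\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\nu}{2\pi i}\,\frac{\nu}{\nu^2+\mu^2}\,\frac{P_{\nu-1/2}(s)}{1+\sin\pi\nu}.
\label{Imu}
\end{equation}
Regularity at $s=1$ is evident. The operator $\Delta+\lambda$ cancels the factor $\nu^2+\mu^2$, and on moving the contour to the imaginary axis Eq.~(\ref{ode}) becomes Mehler's formula
\begin{equation}
\frac1{1+s}=\pi\int_0^\infty\frac{t\tanh\pi t}{\cosh\pi t}\,P_{it-1/2}(s)\,dt .
\end{equation}
At large $s$ we have $P_{\nu-1/2}\simeq X_\nu+X_{-\nu}$. Shifting the contour to the left in the first term picks up the poles $\nu=\pm i\mu$, which give Eq.~(\ref{asym}), and the rest is $o(s^{-1/2})$.

At $s=1$ the residues at $\nu=3/2+2n$ give
\begin{equation}
I_\mu(1)={\rm Re}\sum_{n=0}^\infty\Big(n+\frac34+\frac{i\mu}2\Big)^{-2}>0 .
\label{I1}
\end{equation}
The sign follows from Eq.~(\ref{Imu}), because on the contour $1+\sin\pi\nu$ and ${\rm Re}[\nu/(\nu^2+\mu^2)]$ are both positive.

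The integral over masses is now done by Eq.~(\ref{green}), and for any energy
\begin{equation}
\cI_u(s)=2\pi^2\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\nu}{2\pi i}\,\frac{\nu\,g_u(\nu)\,P_{\nu-1/2}(s)}{1+\sin\pi\nu}.
\label{Iu}
\end{equation}
This integral converges exponentially.

As a first check, consider the squeezed limit $k_3\to0$. Moving the contour to ${\rm Re}\,\nu=1/4$ shows that $k_3^3\,\cD\cI_u\to0$ in the soft channel. In the other two channels $s\to1$ and $\alpha^2\to1$, where $\cD$ vanishes. Since also ${\cal S}_0\to0$, we recover $f_{NL}=\frac5{12}(1-n_s)$, in agreement with Refs.~\cite{Maldacena,Calcagni2}.

\subsection{High energy: closed form}

For $u\to\infty$ we put $j=\nu-1/2$ in Eq.~(\ref{Iu}) and obtain $\cI_\infty=T_0-\frac12T_1$, with
\begin{equation}
T_n(s)=\pi^2\int_{-i\infty}^{i\infty}\frac{dj}{2\pi i}\,\frac{P_j(s)}{(j+1)^n\cos^2(\pi j/2)} .
\end{equation}
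Laplace's formula states that $P_j(s)=\langle Z^j\rangle$, where $Z=s+\sqrt{s^2-1}\cos\vartheta$ and the average is over $0<\vartheta<\pi$. Moreover,
\begin{equation}
\pi^2\int_{-i\infty}^{i\infty}\frac{dj}{2\pi i}\,\frac{Z^j}{\cos^2(\pi j/2)}=2\ln Z\,\Big(\frac1{Z-1}+\frac1{Z+1}\Big).
\end{equation}

Define $\theta$ by $\sin^2\theta=(s-1)/(s+1)$. The averages that we need are
\begin{equation}
\langle\ln Z\rangle=-2\ln\cos\theta,\qquad
\Big\langle\frac{\ln Z}{Z+1}\Big\rangle=0,\qquad
\Big\langle\frac{\ln Z}{Z-1}\Big\rangle=\theta\cot\theta .
\end{equation}
The first is elementary, and the second follows from $\langle f(Z)\rangle=\langle f(1/Z)/Z\rangle$. For the third we write $\ln Z/(Z-1)=\int_0^\infty dt/[(1+t)(Z+t)]$ and use $\langle(Z+t)^{-1}\rangle=(t^2+2st+1)^{-1/2}$. Hence $T_0=2\theta\cot\theta$.

The recurrence $(s^2-1)P_j'=(j+1)(P_{j+1}-sP_j)$ gives in the same way
\begin{equation}
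(s^2-1)\,\partial_sT_1=-8\ln\cos\theta-4\theta\tan\theta ,
\end{equation}
and summing residues gives $T_1(1)=\pi^2/6$. Integrating, we find $T_1=\pi^2/6-2\theta^2+2\Li(\sin^2\theta)$, and so
\begin{equation}
\cI_\infty(s)=2\theta\cot\theta+\theta^2-\Li(\sin^2\theta)-\frac{\pi^2}{12}.
\label{closed}
\end{equation}
Together with $\chi=2/3$, Eqs.~(\ref{main}) and (\ref{closed}) give the high energy bispectrum for all triangles.

\section{Reconstruction from the attractors $n_s(N)$, $r(N)$ and $f_{NL}(N)$}\label{joint}

For an equilateral triangle we have $s=2$, $\alpha=0$ and ${\cal S}_0=5k^3$. The operator $\cD$ reduces to $-\cL$, where
\begin{equation}
\cL I\equiv5I(2)+2I'(2)-3I''(2)
\end{equation}
and primes now denote $\partial_s$. Equation (\ref{main}) becomes
\begin{equation}
\feq=\frac5{12}(1-n_s)+\frac{5}{576}\,r\,\Phi(u),\qquad
\Phi(u)=\chi(u)\Big[5-\frac12\int_0^\infty d\mu\,\rho_u(\mu)\,\cL I_\mu\Big].
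\label{feq}
\end{equation}

In the GR limit $\Phi(0)=5$. At high energy, with $\theta_0=\arctan(1/\sqrt2)$, Eq.~(\ref{closed}) gives
\begin{equation}
\cI_\infty'(2)=\frac23\Big(1-\sqrt2\,\theta_0-\ln\frac32\Big),\qquad
3\,\cI_\infty''(2)=-4+\frac{11\sqrt2}{3}\,\theta_0+\frac83\ln\frac32 .
\end{equation}
Thus $\cL\cI_\infty\simeq4.014$, and
\begin{equation}
\Phi_\infty=\frac{14}9+\frac43\ln\frac32-\frac53\Big[\sqrt2\,\theta_0+\theta_0^2-\Li\Big(\frac13\Big)-\frac{\pi^2}{12}\Big]\simeq1.995 .
\label{Phiinf}
\end{equation}
Neglecting the Weyl term would give $10/3$ instead. The bulk field therefore contributes at the same order as the modification of the Friedmann equation.

The low energy limit provides an independent check of the sign and normalization. For small $u$ we have $g_u\simeq u^2\ln(1/u)$ and $\chi\simeq1-u^2\ln(1/u)$. Since $\cL[2/(1+s)]=22/9$, we obtain $\Phi\simeq5-\frac{56}9u^2\ln(1/u)$. This shifts $\feq$ by $-\frac{70}{81}\epsilon u^2\ln(1/u)$.

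In the same limit the Kaluza-Klein gravitons \cite{GT} induce the contact interaction $\frac14\kappa\ell^2\ln(1/u)\,[t_{\mu\nu}t^{\mu\nu}-\frac13(t^\mu{}_\mu)^2]$, which contains $\frac16\kappa\ell^2\ln(1/u)(\partial\phi)^4$. A term $(\partial\phi)^4/(8\Lambda^4)$ is known to give $\feq=-\frac{35}{108}\dot\phi^2/\Lambda^4$ in our sign convention \cite{Creminelli}. This yields the same shift.

\subsection{Monotonicity of $\Phi$}

In order to invert Eq.~(\ref{feq}), we prove that $\cL I_\mu>0$ for every $\mu>0$. By Eq.~(\ref{ode}),
\begin{equation}
\cL I_\mu=(5+\lambda)I_\mu(2)+6I_\mu'(2)-\tfrac23 .
\label{LI}
\end{equation}
We write $x=2/(1+s)$ and consider heavy and light modes separately.

For the case $\lambda\geq9/4$, we use $\Delta x^n=n(n-1)x^n-n^2x^{n+1}$. For $s>1$, Eq.~(\ref{ode}) has the solution $S=\sum_{n\geq1}c_nx^n$, with
\begin{equation}
c_1=\frac1\lambda,\qquad \frac{c_n}{c_{n-1}}=\frac{(n-1)^2}{\lambda+n(n-1)}\leq\frac{n-1}n .
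\end{equation}
Since $S=O(1/s)$, we have $I_\mu=S+I^h_\mu$.

Now $\cL x^n=\frac13(15-3n-n^2)(2/3)^n$ is negative for $n\geq3$, and for these terms $c_n\leq3c_3/n$. Using $\sum_{n\geq3}(n+3-15/n)(2/3)^n=184/9-15\ln3<4$, we find
\begin{equation}
\lambda\,\cL S\geq\frac{22}9+\frac1{\lambda+2}\Big(\frac{20}{27}-\frac{16}{\lambda+6}\Big)>2.16 .
\label{Sbound}
\end{equation}

For the homogeneous part we set $s=\cosh q$ and $I^h_\mu=f(q)/\sqrt{\sinh q}$. Then $\partial_q^2f+\omega^2f=0$, with $\omega^2=\mu^2+1/(4\sinh^2q)$. Because $\omega$ decreases, the quantity $f^2+(\partial_qf)^2/\omega^2$ increases with $q$. By Eq.~(\ref{asym}), its limit is $4\pi^3/(\mu\sinh2\pi\mu)$.

At $s=2$ we have $\omega^2=\lambda-1/6$ and $\cL I^h_\mu=3^{-1/4}[(\lambda+3)f+2\sqrt3\,\partial_qf]$. The Cauchy-Schwarz inequality gives
\begin{equation}
\lambda\,|\cL I^h_\mu|\leq3^{-1/4}\lambda\left[\frac{4\pi^3\,\big[(\lambda+3)^2+12\lambda-2\big]}{\mu\sinh2\pi\mu}\right]^{1/2}.
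\label{hbound}
\end{equation}
The logarithmic derivative of the right hand side is at most $7/(2\mu)-\pi$, which is negative for $\mu\geq\sqrt2$. At $\mu=\sqrt2$ its value is below $1.94$. Comparing with Eq.~(\ref{Sbound}), we conclude that $\cL I_\mu>0$.

For the case $\lambda\leq9/4$, we work on $1\leq s\leq2$ and define $L=\ln[(1+s)/2]$ and $L_2=\ln(3/2)$. Equation (\ref{ode}) is equivalent to
\begin{equation}
I_\mu=I_\mu(1)+{\cal K}x-\lambda\,{\cal K}I_\mu,\qquad
{\cal K}f(s)=\int_1^s\frac{ds'}{s'^2-1}\int_1^{s'}f(s'')\,ds'' ,
\end{equation}
and ${\cal K}1=L$. If $f$ is nonnegative and nondecreasing, so is ${\cal K}f$, and ${\cal K}f\leq L_2f$. The function $I_\mu(1)+{\cal K}x$ is of this type by Eq.~(\ref{I1}), and $\lambda L_2<1$. The iteration series therefore alternates with decreasing terms, which gives
\begin{equation}
0\leq I_\mu(s)\leq I_\mu(1)+L_2 .
\label{Ibound}
\end{equation}

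We apply Green's identity with the function $\Upsilon=2+(5+\lambda)(L_2-L)$, chosen so that the boundary term at $s=2$ is $(5+\lambda)I_\mu+6I'_\mu$. Since $\Delta L=1$ and $\int_1^2x\Upsilon\,ds=4L_2+(5+\lambda)L_2^2$, Eq.~(\ref{LI}) becomes
\begin{equation}
\cL I_\mu=4L_2-\frac23+(5+\lambda)L_2^2-\int_1^2I_\mu\,R\,ds,\qquad
R=\lambda-5+\lambda(5+\lambda)(L_2-L).
\end{equation}
If $\lambda\leq5/4$, then $R<0$ and $\cL I_\mu>4L_2-2/3>0$.

If $5/4\leq\lambda\leq9/4$, then $R$ is bounded by its value at $\lambda=9/4$. This is $\frac{261}{16}(L_*-L)$, with $L_*=L_2-44/261$, and the integral of its positive part is $\frac{261}{8}(e^{L_*}-1-L_*)<1$. In this range $\mu\geq1$. The first term of Eq.~(\ref{I1}) is then at most $80/169$, and the others add up to less than $4/5$. Thus $I_\mu<1.71$ by Eq.~(\ref{Ibound}), and
\begin{equation}
\cL I_\mu>4L_2-\tfrac23+\tfrac{25}4L_2^2-1.71>0.27 .
\end{equation}
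This completes the proof that $\cL I_\mu>0$.

Combining this sign with Eq.~(\ref{mono}), the integral in Eq.~(\ref{feq}) increases strictly with $u$ from $0$ to $\cL\cI_\infty<10$. It is continuous in $u$ by dominated convergence. Both factors of $\Phi$ are then positive and strictly decreasing. Hence $\Phi$ maps $0<u<\infty$ one to one onto the interval $\Phi_\infty<\Phi<5$.

\subsection{The brane tension}

Suppose that $\PR$, $n_s$, $r$ and $\feq$ are given at one value $N_*$. At first order in slow roll, they can arise on a brane of finite tension if and only if
\begin{equation}
1.995\ldots<\frac{576}{5\,r}\Big[\feq-\frac5{12}(1-n_s)\Big]<5 .
\label{window}
\end{equation}
When this condition holds, there is exactly one $u_*$ such that
\begin{equation}
\Phi(u_*)=\frac{576}{5\,r}\Big[\feq-\frac5{12}(1-n_s)\Big],
\label{invert}
\end{equation}
and Eq.~(\ref{recon}) gives the tension,
\begin{equation}
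\tau=\frac{3\pi^2}{\kappa^2}\,r\,\PR\,\Theta(u_*)=\frac{3}{64}\,r\,\PR\,\Theta(u_*)\,m_p^4 .
\label{tension}
\end{equation}
With this value of $\tau$, the attractor $n_s(N)$ or $r(N)$ fixes $V(\phi)$ up to a shift and a reflection of $\phi$. The function $\feq(N)$ at all other $N$ is then a prediction.

The neglected corrections to Eq.~(\ref{feq}) are of two kinds. Some are of order $r$ times a slow roll parameter. The others are of second order in the tilt and its variation, and they can be comparable to the term in $r$ when $r\sim N^{-2}$. These last terms survive when gravity is decoupled, where the model is a scalar field in rigid de Sitter space, so for a given scalar spectrum they do not depend on $\tau$. For such attractors the inversion should be made with
\begin{equation}
\feq-f_{NL}^{\rm eq,\,GR}=\frac{5}{576}\,r\,[\Phi(u)-5],
\label{diff}
\end{equation}
where $f_{NL}^{\rm eq,\,GR}$ belongs to the GR model with the same spectra and is evaluated to the required order.

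\subsection{An example of $f_{NL}=f_{NL}(N)$}

For the attractor $n_s=1-2/N$, Eqs.~(\ref{ex1}) and (\ref{feq}) give
\begin{equation}
\feq(N)=\frac{5}{6N}\left[1+\frac{\Phi\big(u(N)\big)}{12\,(1+\beta N)}\right].
\end{equation}
The three constants ${\cal P}_0$, $\beta$ and $\Theta_0$ of the potential (\ref{ex2}) are fixed by $\PR$, $r$ and $\feq$ at one scale.

The simplest illustration is $\beta=0$. The quadratic potential in GR and the linear potential on the high energy brane both give $n_s=1-2/N$ and $r=8/N$. Their bispectra are different, with $\feq=1.181/N$ and $\feq=0.972/N$ respectively. Each intermediate value corresponds to exactly one tension.

\section{Conclusions}\label{concl}

We have extended the reconstruction of braneworld inflation from its attractors to the whole range of $V/\tau$. For a given tension the potential follows from Eq.~(\ref{recon}). The lowest order spectra leave the tension free, as found by Liddle and Taylor, and the bounds of Ref.~\cite{Herrera} disappear once the tensor to scalar ratio is corrected.

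The missing parameter is contained in the bispectrum. By reducing the bulk field to a scalar coupled to one combination of the brane stress tensor, we have obtained this bispectrum at first order in slow roll for any energy, and in closed form for $V\gg\tau$. It obeys the usual relation in the squeezed limit. In the equilateral configuration it is smaller than in the GR model with the same spectra, by an amount that grows strictly with $V/\tau$. This gives the test (\ref{window}) of the model and a unique reconstruction of both $V(\phi)$ and $\tau$.

The determination of $\tau$ is one of principle. By Eq.~(\ref{diff}) the departure from GR is at most about $0.026\,r$, which is below $10^{-3}$ for $r<0.036$, while the Planck uncertainty on the equilateral amplitude is about $47$ \cite{PlanckNG}. In addition, $\Phi$ saturates at both ends of its range, so the inversion is most sensitive when $V$ is comparable to $\tau$.

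We have not considered the nonlinear evolution of the perturbations after inflation, which a comparison with data would require. Models with induced gravity or a Gauss-Bonnet term, where the bulk spectrum is different, are also left for future work.

\end{document}
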